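# Quantum transparency of stochastic webs and the heating limit of cold atomic gases in a moving optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak traveling optical lattice, resonant with a harmonic trap, is expected to heat an atom cloud only as far as the first ring of the classical stochastic web. We prove that, at the fundamental resonance, this ring confines a semiclassical cloud for exponentially long times. We then show that the ultimate heating depends on the arithmetic of one number, $\kappa$, proportional to the squared lattice wavelength. In the weak-lattice limit, the energy stays bounded forever if $\kappa$ is an even integer. If $\kappa$ is any fraction with an odd numerator, reflections from different rings cancel and the time-averaged energy grows without bound, with exponent exactly $1/5$. These results also hold for a finite gas with generic interactions. For an ideal gas at the transparent wavelengths, the exact Schrödinger evolution reaches an energy that diverges as the lattice is made weaker.

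---

A harmonic oscillator driven by a resonant plane wave develops a stochastic web, made of concentric rings joined by radial filaments [1]. Such webs govern transport in plasmas and semiconductor superlattices [1,2]. Welch, Greenaway and Fromhold [3] proposed using them to control a Bose-Einstein condensate with an optical lattice (OL) of wavevector $k_c$ and frequency $R\omega_z$, where $\omega_z$ is the trap frequency and $R$ is a positive integer. In their simulations, which span tens of trap periods, the innermost ring reflects the cloud. This gives the heating limit

$$E^R_{ring}=\frac{m\omega_z^2[A^1_R]^2}{2k_c^2},\tag{1}$$

where $A_R^1$ is the first positive zero of the Bessel function $J_R$.

The rings also partition the quantum phase space of a single particle [4,5], and become perfect barriers when a Laguerre matrix element vanishes exactly [6]. Demikhovskii, Kamenev and Luna-Acosta [5,7] found numerically that a few states near zero quasienergy tunnel through several rings, and derived their profile next to one ring. These works do not decide whether the energy remains bounded. Unbounded growth is known at the quantum resonances of kicked rotors and oscillators [8,9], and for oscillators whose resonant coupling persists at high energy [10]. For a traveling OL, however, that coupling decays to zero, and the resonant Hamiltonian has pure point spectrum.

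In this paper, we determine the long-time heating for a dense set of OL wavelengths and every $R$. We show that each ring acts as an impedance step and calculate its size. The steps can accumulate, which limits the heating for all time, or cancel, which removes the limit. As in other models with anomalous transport [11,12], the growth is carried by a small tail of the wavefunction. All of the results are derived analytically.

## Quantum Modeling of the Driven Gas

We set $\hbar=m=\omega_z=1$, so that the harmonic length $l_z=1$, and consider $N$ bosons with Hamiltonian

$$H(t)=H_0+V_o\sum_{\alpha=1}^N\cos(k_cz_\alpha-Rt).\tag{2}$$

Here $H_0$ contains the kinetic energy, a three-dimensional harmonic trap and a bounded, translation-invariant pair potential. The gas starts in the ground state of $H_0$, and $E(t)=\langle H_0\rangle/N$.

In an ideal gas each atom evolves independently, and we put $N_*=F=1$. In an interacting gas the center of mass, whose axial coordinate is $\bar z$, separates from the relative motion [13]. We then put $N_*=N$ and define the ground-state form factor $F=\langle e^{ik_c(z_1-\bar z)}\rangle$. In this case we assume that $F\neq0$ and that no excitation energy of the relative motion is an integer. Let

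$$\eta=\frac{k_c}{\sqrt{2N_*}},\qquad \tau=\frac{N_*|F|V_ot}{2},\qquad \kappa=\frac{\pi^2}{8R\eta^2}=\frac{N_*\lambda_c^2}{16R\,l_z^2},\tag{3}$$

where $\lambda_c=2\pi/k_c$.

We show below that, as $V_o\to0$ at fixed $\tau$ and $N$,

$$E(t)-E(0)\to R\langle n\rangle_\tau/N_*.\tag{4}$$

The average is taken in the state $\psi(\tau)=e^{-iW\tau}|0\rangle$ of a chain with sites $n=0,1,\dots$, where

$$(W\psi)_n=b_n\psi_{n-1}+b_{n+1}\psi_{n+1},\qquad b_n=\eta^Re^{-\eta^2/2}\sqrt{\frac{(Rn-R)!}{(Rn)!}}\,\big|L^R_{Rn-R}(\eta^2)\big|,\tag{5}$$

$b_0=0$, and $L^R_D$ is a Laguerre polynomial. We write $P_\tau(x)$ for the probability that $n\ge x$, and define the time average $\bar n(T)=(2/T)\int_0^\infty e^{-2\tau/T}\langle n\rangle_\tau\,d\tau$. Our four results are as follows.

**(I) The first ring.** Let $R=1$, and let $n_*$ be the first $n$ with $L^1_{n-1}(\eta^2)\le0$. Then $n_*/(N_*E^1_{ring})\to1$ as $\eta\to0$. For all small $\eta$ and all $\tau\geq0$,

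$$P_\tau(n_*)\le C\eta\ln(2+\tau),\tag{6}$$

with an absolute constant $C$.

**(II) Limited heating.** If $\kappa$ is an even integer, every moment of $n$ is bounded uniformly in $\tau$.

**(III) Unlimited heating.** If $\kappa=q/r$, where $q,r$ are positive integers and $q$ is odd, then for every $\delta>0$ and all large $T$,

$$T^{1/5}(\ln T)^{-C}\le\bar n(T)\le T^{1/5+\delta}.\tag{7}$$

**(IV) Finite amplitude.** For an ideal gas with $\kappa$ as in (III) and all small $V_o>0$, the exact evolution under Eq. (2) satisfies

$$\max_{0\le t\le V_o^{-2}}E(t)\ge V_o^{-1/5}|\ln V_o|^{-C}.\tag{8}$$

Except in (I) and its proof, the positive constants $c,C$ may depend on the fixed system parameters, but not on time or $V_o$. We write $a\asymp b$ if $c\le a/b\le C$.

*The weak-lattice limit.* Write the drive in the interaction picture as $V_oA(t)$, with propagator $U(t)$. Since $A$ is bounded and $H_0$ has discrete spectrum, the time average of $A$ converges strongly. Its limit, $\bar A$, retains only the transitions that change $H_0$ by $\pm R$. Hence $B(t)=V_o\int_0^t(A-\bar A)\,dt'$ is bounded and tends strongly to zero, uniformly for bounded $V_ot$. For $\varphi(t)=e^{-iV_o\bar At}\varphi(0)$,

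$$U^\dagger(t)\varphi(t)-\varphi(0)=i\int_0^tU^\dagger\dot B\varphi\,dt'.$$

Integration by parts shows that this vanishes as $V_o\to0$, because $\dot U=O(V_o)$ and both $\varphi$ and $\bar A\varphi$ stay in a fixed compact set.

The energy converges too. Shift $H_0$ so that $H_0\ge1$. Its commutator with the drive is of first order in the momenta, so the exact state obeys $d\|H_0\Psi\|/dt\le CV_o\|H_0\Psi\|^{1/2}$. Thus $\|H_0\Psi\|$ is bounded at fixed $\tau$, and norm convergence implies convergence of $\langle H_0\rangle$.

By assumption, $\bar A$ cannot excite the relative motion. It therefore acts only on the axial oscillator levels $Rn$, through the matrix elements of $\frac12N_*Fe^{i\eta(a+a^\dagger)}$. Absorbing their phases into the basis gives Eqs. (4) and (5), and shows that $b_n\le1$.

The assumptions on the interaction are generic in the following sense. For a Gaussian pair potential of strength $g$, the relative energy levels can be labeled analytically in real $g$, and the ground state is simple [14]. As $g\to-\infty$, the harmonic approximation [15] shows that the lowest gap diverges, so no excitation energy is constant in $g$. Also, $F$ is analytic in $g$ and nonzero at $g=0$. For given $N$ and $k_c$, only countably many $g$ are therefore excluded.

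*An equivalent ladder network.* As long as the $b_n$ are nonzero, define weights by $w_0=1$ and $w_nw_{n-1}=b_n^{-2}$. Define $Z_n$, for $n\geq1$, by

$$w_n=\frac{Z_n^{(-1)^n}}{b_n},\qquad\text{so that}\qquad\ln\frac{Z_{n+1}}{Z_n}=(-1)^n\ln\frac{b_{n+1}}{b_n}.\tag{9}$$

Substituting $\psi_n=s_n\sqrt{w_n}\,y_n$, with $s_n=(-1)^{\lfloor n/2\rfloor}$ and $y_{-1}=0$, gives

$$(W\psi)_n=s_{n+1}w_n^{-1/2}(y_{n+1}-y_{n-1}).\tag{10}$$

This describes an LC ladder whose inductances and capacitances are the even and odd weights. Its local impedance is $Z_n$.

Let $v_n$ be the pair $y_{n-1},y_n$, with the even-indexed member listed first. The equation $W\psi=\varepsilon\psi$ becomes

$$v_{n+1}=(1+\varepsilon w_n\sigma_n)v_n,\qquad\sigma_{\rm even}=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad\sigma_{\rm odd}=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.\tag{11}$$

We write $v_n=Y_n(\varepsilon)v_0$. Since $\det Y_n=1$, we have $\|Y_n^{-1}\|=\|Y_n\|$.

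*Two general estimates.* Let $\mu(\varepsilon)$ be the spectral weight of $|0\rangle$ in $|W|\le\varepsilon$. Let $K_e$ and $K_o$ be the sums of the even and odd weights up to some site $n\geq1$. We first show that

$$\mu\Big(\frac{1}{8\sqrt{K_eK_o}}\Big)\le\frac4{K_e}.\tag{12}$$

For $v_0=(1,0)$, the polynomials $\sqrt{w_{n'}}\,y_{n'}(\varepsilon)$ are orthonormal in the spectral measure of $|0\rangle$. The polynomial $\sum w_{n'}y_{n'}(\varepsilon)$, summed over even $n'\le n$, therefore has squared norm $K_e$. Now multiply the second component of $v$ by $\sqrt{K_o/K_e}$. The norms of the matrices $\varepsilon w_{n'}\sigma_{n'}$ then sum to $2|\varepsilon|\sqrt{K_eK_o}$. If this is at most $1/4$, each even $y_{n'}$ is within $e^{1/4}-1<1/2$ of unity. The polynomial then exceeds $K_e/2$, which proves Eq. (12).

The second estimate bounds the leakage through a weak link. If $b_n\le\beta(1+|n-n_*|)$ for all $n$, then

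$$P_\tau(n_*)\le8\mu(4e\beta p)+2\beta^2,\qquad p=\lceil\ln(2+\tau)\rceil.\tag{13}$$

To see this, let $\Pi$ project on $|W|>\varepsilon=4e\beta p$. In $p$ hops from site $n_*-1$, only couplings $b_n\le2\beta p$ occur. Hence

$$\|\Pi|n_*-1\rangle\|\le\varepsilon^{-p}\|W^p|n_*-1\rangle\|\le e^{-p}.$$

The amplitude of $\Pi\psi$ on that site never exceeds $e^{-p}$, so its norm in the region $n\ge n_*$ grows at a rate of at most $\beta e^{-p}$. Initially this norm is at most $\sqrt{\mu(\varepsilon)}$, because $\Pi|0\rangle=-(1-\Pi)|0\rangle$ in that region. The remainder, $(1-\Pi)\psi$, has norm $\sqrt{\mu(\varepsilon)}$. Thus $\sqrt{P_\tau(n_*)}\le2\sqrt{\mu(\varepsilon)}+\beta$, which gives Eq. (13).

*The first ring.* Take $R=1$. Let $\gamma_n=e^{-\eta^2/2}L_n^0(\eta^2)$, and let $\bar\gamma_n$ be the mean of $\gamma_0,\dots,\gamma_{n-1}$. Standard Laguerre identities [16] give

$$n\bar\gamma_n=e^{-\eta^2/2}L^1_{n-1}(\eta^2),\qquad b_n=\eta\sqrt n\,|\bar\gamma_n|,\qquad|\gamma_n|\le1,\qquad\gamma_n-\gamma_{n-1}=-\eta^2\bar\gamma_n.$$

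The locally uniform limit $n^{-1}L_n^1(x/n)\to x^{-1/2}J_1(2\sqrt x)$ [16] gives $4\eta^2n_*\to[A_1^1]^2$. This identifies $n_*$ with the ring in Eq. (1).

The sequence $n\bar\gamma_n$ changes by at most one per step and crosses zero at $n_*$. Hence $b_n\le\eta n^{-1/2}(1+|n-n_*|)$. Using this for $n\ge n_*/2$, and $b_n\le1$ otherwise, we may take $\beta=C\eta^2$ in Eq. (13).

The identities also give $|\bar\gamma_{n+1}-\bar\gamma_n|\le\eta^2/2$. For small $\eta$ and $n\le\eta^{-2}$, it follows that $\bar\gamma_n\ge1/4$ and that $\ln\bar\gamma_n$ has uniformly bounded variation. Equation (9) then gives $Z_n\asymp Z_1=b_1\asymp\eta$, so $K_e\asymp\sqrt n$ and $K_o\asymp\sqrt n/\eta^2$. Choosing $n=\lfloor(c\eta/\varepsilon)^2\rfloor$ in Eq. (12) yields $\mu(\varepsilon)\le C\varepsilon/\eta$ for $\varepsilon\ge\eta^2$; the bound is trivial if this $n$ is zero. Equation (13) now proves (I).

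*Positions of the outer rings.* From now on, $R$ is arbitrary and $\kappa=q/r$ is rational. Then $\eta^2$ is transcendental, so $b_n\neq0$ for all $n\ge1$.

Perron's complete large-degree expansion of the Laguerre polynomials [16,17], written in amplitude-phase form, gives

$$b_n=\mathcal A(n)|\sin\Phi(n)|+O(n^{-3}).$$

With $D=R(x-1)$, the function $D^{1/4}\mathcal A(x)$ is a real polynomial in $D^{-1/2}$ with positive constant term, and

$$\Phi(x)=2\eta\sqrt D-\Big(\frac R2-\frac14\Big)\pi-\frac{4\eta^4-24(R+1)\eta^2-12R^2+3}{48\eta\sqrt D}+\cdots.$$

The dots denote finitely many higher powers of $D^{-1/2}$.

For large $j$, define the position of ring $j$ by $\Phi(\nu_j)=j\pi$. By the inverse function theorem, $\nu_j/j^2$ is analytic in $1/j$. Inversion gives $\nu_j=\hat\nu_j+\text{const}/j+O(j^{-2})$, where

$$\hat\nu_j=2\kappa\Big(j+\frac R2-\frac14\Big)^2+\frac1R\Big[\frac{\eta^2}{12}-\frac{4R^2-1}{16\eta^2}+\frac{R-1}2\Big].\tag{14}$$

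Consequently,

$$\nu_{j+r}-\nu_j=q(4j+2R+2r-1)+O(j^{-2}).\tag{15}$$

The integer on the right has the parity of $q$, which is what distinguishes (II) from (III).

The square bracket in Eq. (14) is irrational, since otherwise $\eta^2$ would solve a rational quadratic. The $\hat\nu_j$ thus take finitely many irrational values modulo one. For large $j$, the $\nu_j$ therefore stay a fixed distance from the integers.

Put $d=n-\nu_j$, with $|d|\le3\kappa j$. Both $j^{1/2}\mathcal A$ and $(\Phi-j\pi)j/d$ are smooth functions of $1/j$ and $d/j$. The latter equals $\pi/4\kappa$ at $1/j=0$. Hence

$$b_n=j^{-3/2}|d|\,e^{h(1/j,\,d/j)}[1+O(j^{-4})],\qquad e^{h(0,\xi)}\propto\frac{\sin(\pi\xi/4\kappa)}{\xi},\tag{16}$$

where $h$ has bounded derivatives of every order. In particular, $cn^{-3/4}\le b_n\le Cn^{-1/4}$.

*The impedance step.* Let $a_j$ be an even integer nearest to $(\nu_{j-1}+\nu_j)/2$, and call $a_j\le n<a_{j+1}$ segment $j$. Its ends lie at $d=\pm2\kappa j+O(1)$. We claim that

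$$\frac{Z_{a_{j+1}}}{Z_{a_j}}=\cot^2\frac{\pi\nu_j}2\,\big[1+O(j^{-2})\big].\tag{17}$$

Let $\Delta^2f(n)=f(n+1)-2f(n)+f(n-1)$. By Eq. (9), the logarithm of the left side is $-\sum\Delta^2\ln b_n$, summed over the odd sites of the segment. With error $O(j^{-3})$, we may replace $\ln b_n$ by $f=\ln|d|+h$. We then use

$$\Delta^2f(n)=\tfrac12[f'(n+1)-f'(n-1)]+O\big(\max_{[n-1,n+1]}|f'''|\big).$$

For $h$, this makes the sum telescope, with total error $O(j^{-2})$. For $\ln|d|$, we extend the sum to all odd integers and telescope the two added tails in the same way. Euler's product for the cosine gives

$$\prod_{n\ \rm odd}\big[1-(n-\nu)^{-2}\big]=-\tan^2(\pi\nu/2).$$

The required logarithm is therefore

$$\ln\cot^2(\pi\nu_j/2)-\tfrac12[f'(a_{j+1})-f'(a_j)]+O(j^{-2}).$$

Within a bounded distance of either end, Eq. (16) gives

$$f'=\frac{\pi}{4\kappa j}\cot\frac{\pi d}{4\kappa j}+O(j^{-2})=O(j^{-2}).$$

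This proves Eq. (17). Within a segment, both $\sum|\Delta^2\ln b_n|$ and the individual steps of $\ln b_n$ are uniformly bounded. Hence $Z_n\asymp Z_{a_j}$ throughout segment $j$.

*Even numerators.* If $q$ is even, Eqs. (15) and (17) show that the change of $\ln Z$ over $r$ consecutive rings tends to

$$\Gamma=\sum_{j=1}^r\ln\cot^2(\pi\hat\nu_j/2).$$

For $r=1$, the irrationality of $\hat\nu_1$ gives $\Gamma\ne0$. We prove the conclusion of (II) for every even $q$ with $\Gamma\neq0$.

For sites $n,n'$ of opposite parity, Eq. (9) implies

$$w_nw_{n'}\le C(1+n+n')^{3/2}e^{-c|\sqrt n-\sqrt{n'}|},\tag{18}$$

provided that the even site is the smaller one when $\Gamma>0$, or the larger one when $\Gamma<0$.

Call a sequence rapidly decaying if it decays faster than every power of $n$. Given such a sequence $\varphi$, we solve $W\psi=\varphi$, which reads $y_{n+1}-y_{n-1}=s_{n+1}\sqrt{w_n}\varphi_n$.

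If $\Gamma>0$, we obtain the odd $y_n$ by summing upwards from $y_{-1}=0$, and the even $y_n$ by summing downwards from infinity. Equation (18) shows that $\psi$ decays rapidly.

If $\Gamma<0$, there is a rapidly decaying zero mode, $\psi^0$, equal to $s_n\sqrt{w_n}$ on even sites and zero on odd sites. For $\varphi\perp\psi^0$, we sum for the odd $y_n$ downwards from infinity, and orthogonality ensures that $y_{-1}=0$. We sum for the even $y_n$ upwards from $y_0=0$. Again $\psi$ decays rapidly, and subtracting a multiple of $\psi^0$ makes it orthogonal to $\psi^0$.

Iterating, for every $p$ we can write $|0\rangle$ as $W^p\varphi_p$ plus, if $\Gamma<0$, a multiple of $\psi^0$. Here $\varphi_p$ is normalizable. The operator $n^{p/4}W^p$ is bounded because $b_n\le Cn^{-1/4}$. Hence

$$\|n^{p/4}\psi(\tau)\|\le C\|n^{p/4}\psi^0\|+\|n^{p/4}W^p\|\,\|\varphi_p\|,$$

where the first term is absent if $\Gamma>0$. The right side is independent of $\tau$, which proves (II).

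*Odd numerators.* If $q$ is odd, Eq. (15) turns the cotangent at ring $j$ into a tangent at ring $j+r$. The steps cancel in pairs, and $Z_{a_{j+2r}}/Z_{a_j}=1+O(j^{-2})$. Hence

$$Z_n\asymp1,\qquad w_n\asymp\frac{j^{3/2}}{1+|d|}.\tag{19}$$

We need to control nonzero quasienergies as well, so we compare segment $j$ with segment $j'=j+2r$. By Eq. (15), $\nu_{j'}-\nu_j=S-\rho$, where $S$ is an even integer and $\rho=O(j^{-2})$. Equation (16) gives

$$\ln\frac{j'^{3/2}b_{n+S}}{j^{3/2}b_n}=\ln\Big(1+\frac\rho d\Big)+\Big[h\Big(\frac1{j'},\frac{d+\rho}{j'}\Big)-h\Big(\frac1j,\frac dj\Big)\Big]+O(j^{-4}).$$

This is $O((1+|d|)j^{-2})$. The first term has total variation $O(j^{-2})$ over the sites. The first and second $d$-derivatives of the square bracket are $O(j^{-2})$ and $O(j^{-3})$, respectively. Pairing successive terms in Eq. (9) therefore shows that $\ln(Z_{n+S}/Z_n)$ varies by $O(j^{-2})$ across the segment.

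At $n=a_j$, that logarithm is itself $O(j^{-2})$, because $a_j+S=a_{j'}+O(1)$ and $f'=O(j^{-2})$ there. Combining these estimates with Eq. (19), we obtain

$$\big|j'^{-3/2}w_{n+S}-j^{-3/2}w_n\big|\le Cj^{-2}.\tag{20}$$

Group the segments $2r\ell\le j<2r(\ell+1)$ into block $\ell$. Within it, put $\tilde w_n=\ell^{-3/2}w_n$ and $\zeta=\varepsilon\ell^{3/2}$. By Eq. (19), the even and odd sums of $\tilde w_n$ are each $\asymp\ln\ell$.

The shifts $S$ match successive blocks while preserving order and parity. By Eq. (20) and $j/\ell-j'/(\ell+1)=O(\ell^{-2})$, each of the $O(\ell)$ matched weights $\tilde w_n$ changes by $O(\ell^{-2})$. There are $O(1)$ unmatched sites, each of weight $O(1/\ell)$, which we match to added sites of zero weight. The absolute changes in the weights thus sum to $O(1/\ell)$.

Now fix a large $M$, and take $\ell\le M$ and real $\varepsilon$ with

$$|\varepsilon|\le\varepsilon_M=M^{-3/2}(\ln M)^{-2}.$$

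Then $|\zeta|\ln^2\ell\le1$. Write the product of the matrices (11) over block $\ell$ as $1+\zeta G_\ell$. Expanding the product gives

$$G_\ell=\sum_n\tilde w_n\sigma_n+O(1),\qquad\frac{\partial G_\ell}{\partial\tilde w_n}=O(1),\qquad\frac{\partial G_\ell}{\partial\zeta}=O(\ln^2\ell).$$

These bounds also hold when we interpolate linearly between successive blocks. Since $\zeta$ changes by $O(|\zeta|/\ell)$, we find $\|G_{\ell+1}-G_\ell\|\le C/\ell$.

Following the Turán-determinant method for slowly varying recurrences [18], define $Q_\ell(v)=\det(v,G_\ell v)$ for real $v$. Passage through block $\ell$ conserves $Q_\ell$ exactly, because $1+\zeta G_\ell$ has unit determinant and commutes with $G_\ell$.

The quantities $\det(v,\sigma_{\rm even}v)$ and $\det(v,\sigma_{\rm odd}v)$ are the squares of the two components of $v$. Hence $Q_\ell(v)\asymp|v|^2\ln\ell$ beyond a fixed block, and

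$$Q_{\ell+1}(v)\le\Big(1+\frac C{\ell\ln\ell}\Big)Q_\ell(v).$$

The product of these factors is at most a power of $\ln M$. The initial sites and any incomplete block contribute bounded factors. For all sites up to the end of block $M$, we conclude that

$$\|Y_n(\varepsilon)\|\le\Lambda=(\ln M)^{C_0},\qquad|\varepsilon|\le\varepsilon_M.\tag{21}$$

*Lower bound on the heating.* We convert Eq. (21) into transport by adapting the resolvent argument of Damanik and Tcheremchantsev [19]. The total weight up to the end of block $M$ is $K\asymp M^{5/2}\ln M$. Given a large $T$, choose the largest $M$ with $\Lambda^2K\le T$. Then $\Lambda^2K\asymp T$.

The matrix $Y_n(\varepsilon)^{-1}Y_n(\varepsilon+i/T)$ is the ordered product, over $n'<n$, of

$$1+(i/T)\,w_{n'}Y_{n'+1}(\varepsilon)^{-1}\sigma_{n'}Y_{n'}(\varepsilon).$$

Its norm is at most $e^{\Lambda^2K/T}$, so $\|Y_n(\varepsilon+i/T)\|\le e\Lambda$.

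The vector $\phi=(W-\varepsilon-i/T)^{-1}|0\rangle$ obeys Eq. (11) at this complex quasienergy, with the source represented by $v_0=(\phi_0,1)$. Hence $|v_n|^2\ge(1+|\phi_0|^2)/(e\Lambda)^2$. The relative change of $v_n$ within one block is $O((\varepsilon_M+1/T)M^{3/2}\ln M)$, which tends to zero.

Let $\chi$ project on the blocks $M/2\le\ell\le M$, where $n\ge cM^2$. The even and odd sites of each block carry comparable total weights, so

$$\|\chi\phi\|^2\ge cK\Lambda^{-2}(1+|\phi_0|^2)\ge cT\Lambda^{-4}(1+|\phi_0|^2).\tag{22}$$

This estimate survives a small perturbation. Replacing $W$ by a self-adjoint $W'$ changes $\phi$ by at most $T\|W'-W\|\,\|\phi\|$, and $\|\phi\|^2=T\,{\rm Im}\,\phi_0\le T(1+|\phi_0|^2)$. For a small enough $c$, the change is at most $\frac12\|\chi\phi\|$ whenever

$$\|W'-W\|\le c/(T\Lambda^2).\tag{23}$$

Denoting the perturbed vector by $\phi'$, Parseval's identity then gives

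$$\frac2T\int_0^\infty e^{-2\tau/T}\|\chi e^{-iW'\tau}|0\rangle\|^2d\tau=\frac1{\pi T}\int_{-\infty}^{\infty}\|\chi\phi'\|^2d\varepsilon\ge c\,\varepsilon_M\Lambda^{-4}.\tag{24}$$

For $W'=W$, this yields $\bar n(T)\ge cM^2\varepsilon_M\Lambda^{-4}$. Since $M\ge T^{2/5}(\ln T)^{-C}$, the lower bound in Eq. (7) follows.

*Upper bound on the heating.* At the ends of blocks, $K_e\asymp K_o\asymp M^{5/2}\ln M$. Equation (12) therefore gives $\mu(\varepsilon)\le C\varepsilon$ for all $\varepsilon>0$.

At $n_*=\lceil\nu_j\rceil$, we can take $\beta=Cj^{-3/2}$ in Eq. (13). This follows from Eq. (16) for $|d|\le3\kappa j$, from $b_n\le Cn^{-1/4}$ for the other sites with $n\ge\nu_j/2$, and from $b_n\le1$ for the rest. Since $\nu_j\asymp j^2$,

$$P_\tau(x)\le Cx^{-3/4}\ln(2+\tau).\tag{25}$$

The decay of $b_n$ also limits how far this tail extends. For $X=(1+n)^{5/4}$, it implies $\|[W,X^p]\psi\|\le C_p\|X^{p-1}\psi\|$. Induction on $p$ gives $\|X^p\psi(\tau)\|\le C_p(1+\tau)^p$, and so

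$$P_\tau(x)\le C_p\big[(1+\tau)x^{-5/4}\big]^{2p}.\tag{26}$$

In $\langle n\rangle_\tau=\sum_{x\ge1}P_\tau(x)$, we use Eq. (25) for $x\le(1+\tau)^{4/5+\delta}$, and Eq. (26) with large $p$ beyond. The result is

$$\langle n\rangle_\tau\le C_\delta(1+\tau)^{1/5+\delta/4}\ln(2+\tau).$$

Averaging over time completes the proof of (III).

Unlimited heating is not confined to rational $\kappa$. The set of $\eta$ for which $\sup_\tau\langle n\rangle_\tau$ exceeds a given value is open, because each $|\psi_n(\tau)|^2$ is continuous in $\eta$. It is dense by (III). Intersecting over integer values shows that the energy is unbounded for a Baire-generic wavelength.

*Finite lattice amplitude.* For one atom, the interaction-picture drive has period $2\pi$ and norm at most $V_o$. Its Dyson series gives $U(2\pi)=1-i\pi V_oW+O(V_o^2)$ in operator norm. Here $W=2\bar A$ acts on all oscillator levels, and the chain is an invariant subspace. Taking the principal logarithm, $U(2\pi)=e^{-i\pi V_oW'}$ with $W'$ self-adjoint and $\|W'-W\|\le CV_o$. By periodicity, $U(t)=e^{-iW'\tau}+O(V_o)$ uniformly in $t$.

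Choose $T=V_o^{-1}|\ln V_o|^{-2C_0-2}$, so that Eq. (23) holds for small $V_o$. The right side of Eq. (24) is then $V_o^{3/5+o(1)}$. Times $t>V_o^{-2}$ contribute at most $e^{-1/(V_oT)}\le e^{-\ln^2V_o}$ to its left side, which is negligible.

At some $t\le V_o^{-2}$, therefore, $\|\chi e^{-iW'\tau}|0\rangle\|^2\ge c\,\varepsilon_M\Lambda^{-4}$. The corresponding amplitude is much larger than $V_o$, so the same bound, with a smaller $c$, holds for $U(t)$. Hence $E(t)\ge cM^2\varepsilon_M\Lambda^{-4}$, which proves (IV).

## Conclusion

In the weak-lattice limit with $R=1$, the first ring confines all but a fraction $O(\eta\ln(2+\tau))$ of the probability. This gives a rigorous form of the barrier reported in Ref. [3], but the barrier need not limit the energy. For an ideal gas with $R=1$, the wavevector $k_cl_z=\pi/\sqrt{40}\approx0.497$ gives $\kappa=10$ and bounded energy. The nearby value $k_cl_z=\pi/6\approx0.524$ gives $\kappa=9$ and growth with exponent $1/5$. These values lie on either side of $k_cl_z=0.5$, used in Ref. [3]. At the second value, the maximum energy under the exact evolution diverges as $V_o\to0$, whereas Eq. (1) is independent of $V_o$.

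The growth is slow, is carried by a dilute tail, and requires a trap that remains harmonic over many rings. For interacting atoms we have taken $V_o\to0$ at fixed $N$, so the results do not describe the fragmentation found in finite-amplitude Gross-Pitaevskii simulations. We have not determined whether the energy is bounded for all time at fixed $V_o$, or for Lebesgue-almost every wavelength. Since Eq. (5) also describes a Raman-driven trapped ion [4], where $\eta$ can be tuned through the beam geometry, that system may offer the most direct test of the even-odd effect.

## References

[1] G. M. Zaslavsky, R. Z. Sagdeev, D. A. Usikov and A. A. Chernikov, *Weak Chaos and Quasi-Regular Patterns* (Cambridge University Press, 1991).

[2] T. M. Fromhold *et al.*, Nature **428**, 726 (2004).

[3] N. Welch, M. T. Greenaway and T. M. Fromhold, arXiv:1708.00494 (2017).

[4] S. Wallentowitz and W. Vogel, Phys. Rev. A **55**, 4438 (1997), arXiv:quant-ph/9705027.

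[5] V. Ya. Demikhovskii and D. I. Kamenev, arXiv:quant-ph/9712015 (1997).

[6] X.-H. Cheng *et al.*, Phys. Rev. A **97**, 023624 (2018).

[7] V. Ya. Demikhovskii, D. I. Kamenev and G. A. Luna-Acosta, Phys. Rev. E **59**, 294 (1999), arXiv:chao-dyn/9810003.

[8] F. M. Izrailev and D. L. Shepelyanskii, Teor. Mat. Fiz. **43**, 417 (1980).

[9] T. P. Billam and S. A. Gardiner, arXiv:0809.4373 (2008).

[10] J.-M. Delort, Commun. Partial Differ. Equ. **39**, 1 (2014); A. Maspero, arXiv:2202.07974 (2022).

[11] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[12] R. del Rio, S. Jitomirskaya, Y. Last and B. Simon, Phys. Rev. Lett. **75**, 117 (1995).

[13] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[14] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Theorem VII.3.9; M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.12.

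[15] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[16] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975), Secs. 5.1 and 7.21, Theorems 8.1.3 and 8.22.2.

[17] *NIST Digital Library of Mathematical Functions*, Sec. 18.15(iv).

[18] A. Máté, P. Nevai and V. Totik, Constr. Approx. **1**, 231 (1985).

[19] D. Damanik and S. Tcheremchantsev, Commun. Math. Phys. **236**, 513 (2003), arXiv:math-ph/0206025.
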